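\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A lower bound for the least prime\\ in a Goldbach partition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an even number $n$, let $p(n)$ be the least prime $p$ such that $n-p$ is prime. We prove that for every large $X$ there is an even $n\leq X$ which is a sum of two primes and satisfies
\[
p(n)\gg \ln X\,\frac{(\ln\ln X)^3\ln\ln\ln\ln X}{(\ln\ln\ln X)^2}.
\]
This exceeds by a factor $\ln\ln X$ the bound given by the best known result on long gaps between primes. We also obtain an estimate for sums of a prime and a $k$-th power of a prime, where the exponent of $\ln\ln X$ grows with the number of divisors of $k$.
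\end{abstract}

\section{Introduction and main results}

Let $n\geq 4$ be even. The least Goldbach prime of $n$ is
\[
p(n)=\min\{p:\ p\text{ and }n-p\text{ are both prime}\},
\]
with $p(n)=\infty$ if there is no such $p$. Granville, van de Lune and te Riele \cite{GLR} conjectured that $p(n)\ll(\ln n)^2\ln\ln n$. Extensive numerical data can be found in \cite{OHP}.

In the opposite direction, a counting argument produces values of $p(n)$ of order at least $\ln n\ln\ln n$, see for example \cite[Section 6.6]{Shi}. Large values also come from gaps between primes: if $q<q'$ are consecutive odd primes, then $p(q'+1)>q'-q$. The gaps found by Rankin \cite{Ra} and by Ford, Green, Konyagin, Maynard and Tao \cite{FGKMT} are too short to improve on the counting argument. The following recent result does improve on it (see \cite[Section 3]{Fr} for an account).

\begin{theoremm}[\cite{OAI}]
Let $G(X)$ be the largest gap between consecutive primes not exceeding $X$. For large $X$,
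\[
G(X)\gg \ln X\,\frac{(\ln\ln X)^2\ln\ln\ln\ln X}{(\ln\ln\ln X)^2}.
\]
\end{theoremm}

To our knowledge, this theorem gives the best lower bound for $\max_{n\leq X}p(n)$ available so far. However, a prime gap makes $n-j$ composite for all small $j$, while we need this only for prime $j$. We turn this difference into a further factor $\ln\ln X$. Put
\[
L(X)=\ln X\,\frac{(\ln\ln X)^3\ln\ln\ln\ln X}{(\ln\ln\ln X)^2}.
\]

\begin{theorem}\label{t1}
There is an absolute constant $c>0$ such that for every large $X$ some even $n\leq X$ satisfies
\[
cL(X)\leq p(n)<\infty.
\]
\end{theorem}

Thus the \emph{number} of primes that must be tried before a Goldbach partition appears can be of the same order as the above lower bound for $G(X)$. We do not determine the maximal order of $p(n)$: our bound is still $(\ln X)^{1+o(1)}$, far from the conjectural upper bound.

Theorem \ref{t1} is deduced from a result that holds for all powers of primes and in every interval of length $X$. Its statement needs some notation. The letters $p$ and $\ell$ always denote primes.

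\begin{definition}
For a natural number $k$, let $\tau(k)$ be the number of divisors of $k$. Let $r(k)$ be the number of integer roots of $t^k-1$, so that $r(k)=1$ for odd $k$ and $r(k)=2$ for even $k$. Set
\[
W_k=\prod_{(\ell-1)\mid k}\ell,\qquad
L_k(X)=\ln X\,(\ln\ln X)^{\tau(k)+1}\left(\frac{\ln\ln X\,\ln\ln\ln\ln X}{(\ln\ln\ln X)^2}\right)^{r(k)}.
\]
\end{definition}

For example, $W_1=2$ and $L_1=L$, while $W_2=6$ and $L_2(X)=\ln X(\ln\ln X)^{5-o(1)}$.

\begin{theorem}\label{t2}
For every $k\geq1$ there is $c_k>0$ with the following property. Let $X$ be large in terms of $k$, let $N\geq X$ and let $\varepsilon\in\{1,-1\}$. Then the interval $(N,N+X]$ contains an integer $n\equiv W_k\pmod{2W_k}$ such that $n+\varepsilon p^k$ is a positive composite number for every prime $p\leq c_kL_k(X)$.
\end{theorem}

\begin{remark}
The congruence imposed on $n$ excludes the trivial examples. It gives $n\equiv2\pmod 4$, so $n+\varepsilon t^k$ is irreducible by Eisenstein's criterion. Moreover, $t(n+\varepsilon t^k)$ has no fixed prime divisor $\ell$. For $\ell\mid W_k$ one can take $t=1$, and for $\ell\nmid W_k$ there are at least two non-zero $k$-th powers modulo $\ell$.
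\end{remark}

The proof has two parts. The first, given in Section 2, is an Erd\H{o}s--Rankin construction in the polynomial form developed by Kalmynin and Konyagin \cite{KK}. From their work we take two devices. Every linear factor of the sifted polynomial saves a logarithm, and at the primes of medium size one should remove a whole fibre of the polynomial. We apply them to $t^k-1$. Since $0$ is not a root of this polynomial, the primality of $t$ acts as one more linear factor, and no residue classes are spent on it. This is the source of the gain over $G(X)$.

The second part removes $O(\ln X)$ remaining primes simultaneously. The lemma which does this is due to OpenAI \cite[Proposition 1.2]{OAI}, and it was extended to large shifts by Radomskii \cite[Lemma 3.1]{Rad}. As both sources are recent preprints, Section 3 contains a complete proof of the version that we need. It uses their weight and follows their argument.

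\section{Proof of the main theorems}

Fix $k$ and write $\tau=\tau(k)$, $r=r(k)$, $W=W_k$. In this section implied constants may depend on $k$. We will pick a residue $a_\ell$ for each prime $\ell\leq x$ not dividing $W$, so that all but a small multiple of $x$ of the primes $p\leq y$ satisfy some congruence $p^k\equiv a_\ell\pmod\ell$. Two classical estimates are needed. The first is the upper bound sieve, see \cite[Theorem 2.2]{HR}.

\begin{lemma}\label{sieve}
Let $\kappa\geq1$ and $2\leq Z\leq H$. For each prime $\ell\leq Z$ let $\Omega_\ell$ be a set of $g(\ell)\leq\min(\kappa,\ell-1)$ residue classes modulo $\ell$. Among any $H$ consecutive integers, the number of those lying in none of these classes is
\[
\ll_\kappa H\prod_{\ell\leq Z}\left(1-\frac{g(\ell)}{\ell}\right).
\]
\end{lemma}

The second concerns the number $\Psi(Y,z)$ of positive integers up to $Y$ with no prime factor greater than $z$, see \cite{CEP}.

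\begin{lemma}\label{smooth}
If $u=\ln Y/\ln z$ tends to infinity and $u\leq\sqrt{\ln Y}$, then
\[
\Psi(Y,z)=Y\exp\bigl(-(1+o(1))u\ln u\bigr).
\]
\end{lemma}

Put $\nu(\ell)=(k,\ell-1)$. Every non-empty fibre of the map $t\mapsto t^k$ on $\mathbb F_\ell^*$ has $\nu(\ell)$ elements. The average of this quantity is computed in \cite[Theorem 3]{KK}.

\begin{lemma}\label{fibre}
For $v\geq3$ we have
\[
\sum_{\ell\leq v}\frac{\nu(\ell)}{\ell}=\tau\ln\ln v+O(1).
\]
\end{lemma}
\begin{proof}
The number $\nu(\ell)$ is the sum of $\varphi(d)$ over those $d\mid k$ for which $\ell\equiv1\pmod d$. By Mertens' theorem for arithmetic progressions, each divisor of $k$ contributes $\ln\ln v+O(1)$.
\end{proof}

The last ingredient is the lemma on translates from \cite{OAI,Rad}, proved in Section 3.

\begin{lemma}\label{translate}
For every $B\geq6$ there is $\eta\in(0,1)$ such that the following holds for all $x$ large in terms of $B$. Let $Q$ be a natural number with no prime factor greater than $x$. Let $b_1,\ldots,b_J$ be distinct integers with $J\leq\eta x$ and $|b_i-b_j|\leq x^B$. Then for some integer $1\leq t\leq e^x$ each of the numbers $Qt+b_i$ is divisible by a prime not exceeding $e^{\sqrt x}$.
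\end{lemma}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $\eta$ be given by Lemma \ref{translate} for $B=2k+6$. Put $A=\tau+r+2$ and
\[
x=\frac13\ln X,\qquad z_0=(\ln x)^A,\qquad z_1=\exp\left(\frac{\ln x\ln\ln\ln x}{A\ln\ln x}\right),
\]
\[
\rho=\frac{\ln z_0}{\ln z_1}=\frac{A^2(\ln\ln x)^2}{\ln x\ln\ln\ln x},\qquad y=\delta x(\ln x)^{\tau+1}\rho^{-r}.
\]
The constant $\delta\in(0,1)$ will be chosen in terms of $k$, and until then implied constants do not depend on it. For large $X$ we have
\begin{equation}\label{sizes}
k+1<z_0<z_1<\sqrt x,\qquad x<y<y+1\leq x(\ln x)^{A-1}.
\end{equation}
We say that a prime $p\leq y$ is \emph{removed} by $\ell$ if $p^k\equiv a_\ell\pmod \ell$.

\medskip
\emph{Step 1: small and large moduli.} Take
\[
a_\ell=1\quad\text{for all }\ell\nmid W\text{ with }\ell\leq z_0\text{ or }z_1<\ell\leq x.
\]
Let $E$ be the set of integer roots of $t^k-1$, so $|E|=r$. Call a prime $p\leq y$ \emph{exceptional} if $p\leq\sqrt x$ or if $p-\zeta$ is $z_1$-smooth for some $\zeta\in E$. For $u=\ln(y+1)/\ln z_1$ we have $u\sim A\ln\ln x/\ln\ln\ln x$, and so $u\ln u\sim A\ln\ln x$. By Lemma \ref{smooth} and \eqref{sizes}, the number of exceptional primes is at most
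\begin{equation}\label{exceptional}
\sqrt x+r\Psi(y+1,z_1)\leq \sqrt x+x(\ln x)^{-1+o(1)}=o(x).
\end{equation}

Let $\mathcal R$ be the set of non-exceptional primes $p\leq y$ that have not been removed, and take $p\in\mathcal R$ and $\zeta\in E$. The number $p-\zeta$ divides $p^k-1$. Hence it has no prime factor in $(z_1,x]$, and its prime factors up to $z_0$ all divide $W$. Since it is not $z_1$-smooth, we can write
\begin{equation}\label{shape}
p-\zeta=m_\zeta q_\zeta,\qquad q_\zeta>x\text{ prime}.
\end{equation}
Here $m_\zeta\leq(y+1)/x\leq z_0$, so every prime factor of $m_\zeta$ divides $W$.

Fix the numbers $m_\zeta$, $\zeta\in E$, and let $m\leq z_0^2$ be their least common multiple. The corresponding elements of $\mathcal R$ lie in one residue class modulo $m$. They are therefore among $H=\lfloor y/m\rfloor+1$ consecutive terms of a progression with difference $m$, and $\sqrt x\leq H\leq2y/m$.

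Let $\ell\leq\sqrt x$ and $\ell\nmid W$, so that $\ell$ is odd and coprime to $m$. We have $p\not\equiv0\pmod\ell$, because $p$ is a prime greater than $\sqrt x$. If $z_0<\ell\leq z_1$, then \eqref{shape} shows that $p$ also avoids the $r$ distinct non-zero classes $\zeta\in E$. For the other $\ell$, the prime $p$ avoids all $\nu(\ell)$ roots of $t^k\equiv1\pmod\ell$, because it has not been removed. So the index of $p$ in the progression avoids $g(\ell)$ classes modulo $\ell$, where
\[
g(\ell)=\begin{cases}
0,&\ell\mid W,\\
1+r,&z_0<\ell\leq z_1,\\
1+\nu(\ell),&\text{for all other }\ell\leq\sqrt x.
\end{cases}
\]
We have $g(\ell)\leq k+1$. Also $g(\ell)<\ell$, since $r\leq\nu(\ell)\leq(\ell-1)/2$ for $\ell\nmid W$. Mertens' theorem and Lemma \ref{fibre} give
\begin{align*}
\sum_{\ell\leq\sqrt x}\frac{g(\ell)}{\ell}
&=\sum_{\ell\leq\sqrt x}\frac{1+\nu(\ell)}{\ell}-\sum_{z_0<\ell\leq z_1}\frac{\nu(\ell)-r}{\ell}+O(1)\\
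&=(\tau+1)\ln\ln x-(\tau-r)\ln\frac1\rho+O(1).
\end{align*}
By Lemma \ref{sieve}, the number of $p\in\mathcal R$ with the given $m_\zeta$ is
\[
\ll\frac ym(\ln x)^{-\tau-1}\rho^{\,r-\tau}.
\]
If $r=2$, only pairs with $(m_1,m_{-1})\leq2$ can occur. In both cases, therefore, $m\geq\frac12\prod_\zeta m_\zeta$, and the sum of $1/m$ over all choices that occur is at most $2(W/\varphi(W))^r\ll1$. Thus
\begin{equation}\label{first}
|\mathcal R|\ll y(\ln x)^{-\tau-1}\rho^{\,r-\tau}=\delta x\rho^{-\tau}.
\end{equation}

\medskip
\emph{Step 2: medium moduli.} We go through the primes $z_0<\ell\leq z_1$ in increasing order. The elements of $\mathcal R$ are coprime to $\ell$, so their $k$-th powers occupy at most $(\ell-1)/\nu(\ell)$ classes modulo $\ell$. Let $a_\ell$ be the class that occurs most often among the $k$-th powers of the elements not yet removed. This choice removes a proportion at least $\nu(\ell)/\ell$ of those elements. By Lemma \ref{fibre} and \eqref{first}, the number of elements of $\mathcal R$ left at the end is at most
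\[
|\mathcal R|\prod_{z_0<\ell\leq z_1}\left(1-\frac{\nu(\ell)}{\ell}\right)\ll|\mathcal R|\rho^{\tau}\ll\delta x.
\]
Let $p_1,\ldots,p_J$ be all the primes up to $y$ which are removed by no $\ell$. Adding \eqref{exceptional}, we find $J\leq O(\delta x)+o(x)$. We now fix $\delta$ so small that $J\leq\eta x$ for all large $X$.

\medskip
\emph{Step 3: the remaining primes.} Let $Q=2\prod_{\ell\leq x}\ell$. The prime number theorem gives $Q\leq e^{3x/2}$. By the Chinese remainder theorem there is an integer $b\in(N,N+Q]$ with
\[
b\equiv W\pmod{2W},\qquad b\equiv-\varepsilon a_\ell\pmod\ell\quad(\ell\leq x,\ \ell\nmid W).
\]
The numbers $b_i=b+\varepsilon p_i^k$ are distinct, and they differ by at most $y^k\leq x^B$. Take $t$ from Lemma \ref{translate} and put $n=b+Qt$. Then $n\equiv W\pmod{2W}$ and
\[
N<n\leq N+Q(1+e^x)\leq N+X.
\]
Let $p\leq y$. If $p$ is removed by $\ell$, then $\ell$ divides $n+\varepsilon p^k$. Otherwise $p=p_i$ for some $i$, and $n+\varepsilon p^k=Qt+b_i$. In either case $n+\varepsilon p^k$ has a prime factor not exceeding $e^{\sqrt x}$. Since $n+\varepsilon p^k\geq X-y^k>e^{\sqrt x}$, this number is positive and composite. Finally, $x=\frac13\ln X$ implies $y\gg L_k(X)$, and the theorem follows.
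\end{proof}

Since Theorem \ref{t2} applies to every interval, it produces many values of $n$.

\begin{corollary}\label{many}
Fix $0<\alpha<1$. For large $X$ there are at least $\frac12X^{1-\alpha}$ even numbers $n\leq X$ with
\[
p(n)\geq\tfrac12c_1\alpha L(X).
\]
The same holds with $p(n)$ replaced by the least prime $p$ for which $n+p$ is prime (taken to be $\infty$ if there is none).
\end{corollary}
\begin{proof}
Apply Theorem \ref{t2} with $k=1$ and with $X^\alpha$ in place of $X$ to the intervals $(jX^\alpha,(j+1)X^\alpha]$, where $1\leq j\leq X^{1-\alpha}-1$. It remains to note that $L(X^\alpha)\sim\alpha L(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Montgomery and Vaughan \cite{MV} proved that, for an absolute constant $\theta\in(0,1)$, only $O(X^{1-\theta})$ even numbers up to $X$ fail to be sums of two primes. Corollary \ref{many} with $\alpha=\theta/2$ supplies more numbers than this, so $p(n)$ is finite for at least one of them.
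\end{proof}

\section{Proof of the lemma on translates}

Here we prove Lemma \ref{translate}. Following \cite{OAI,Rad}, we construct a short divisor sum $R(t)$ whose mean square comes almost entirely from those $t$ for which every $Qt+b_i$ has a small prime factor. We may assume $J\geq1$, and we have $J\leq x$. Implied constants in this section depend only on $B$. Put
\[
w=x^B,\qquad v=e^{\sqrt x},\qquad\gamma=\frac1{\ln v}=x^{-1/2},\qquad D=e^{x/10},\qquad T=\lfloor e^x\rfloor.
\]
Let $P$ be the product of the primes in $(w,v]$. Below, $d$ and $d_i$ always denote divisors of $P$.

For $\ell\leq v$ we have $\ell^\gamma\leq1+2\gamma\ln\ell$. Mertens' estimates therefore give
\[
U:=\sum_d\frac{d^\gamma}{\varphi(d)}\leq\exp\Biggl(\sum_{\ell\mid P}\frac{1+2\gamma\ln\ell}{\ell-1}\Biggr)\ll\frac{\ln v}{\ln w}.
\]
In particular, for large $x$ and every $\ell\mid P$,
\begin{equation}\label{U}
U\leq\sqrt x,\qquad\sum_{d:\ \ell\mid d}\frac1{\varphi(d)}\leq\frac{\sqrt x}{\ell-1}.
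\end{equation}
Define
\[
\beta=\sum_{d>1}\frac1{\varphi(d)\ln d},\qquad a(1)=1,\qquad a(d)=-\frac1{\beta\ln d}\quad(d>1).
\]
These coefficients are normalized so that
\begin{equation}\label{cancel}
\sum_d\frac{a(d)}{\varphi(d)}=0,\qquad\sum_{d>1}\frac{|a(d)|}{\varphi(d)}=1.
\end{equation}
We also put $S=\sum_da(d)^2/\varphi(d)\geq1$.

\begin{lemma}\label{coeff}
For large $x$ we have $|a(d)|\leq1$ for all $d$. Moreover, there is $C=C(B)\geq1$ such that
\[
\sum_d\frac{a(d)^2d^\gamma}{\varphi(d)}\leq Se^{C\gamma}.
\]
\end{lemma}
\begin{proof}
From $1/\ln d=\int_0^\infty d^{-s}\,ds$ we obtain
\[
\beta=\int_0^\infty\Biggl(\prod_{\ell\mid P}\left(1+\frac{\ell^{-s}}{\ell-1}\right)-1\Biggr)ds,
\]
with a non-negative integrand. Let $\gamma\leq s\leq1/\ln w$. Keeping only the primes $\ell\leq e^{1/s}$ and using $\ell^{-s}\geq1-s\ln\ell$, we see that the product is
\[
\gg\exp\Biggl(\sum_{w<\ell\leq e^{1/s}}\frac{1-s\ln\ell}{\ell}\Biggr)\gg\frac1{s\ln w}.
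\]
Integration over this range gives, with an absolute constant $c'>0$,
\[
\beta\geq\frac{c'\ln(\ln v/\ln w)-1}{\ln w}=\frac{c'}{2B}+o(1).
\]
Hence $\beta\gg1$. As $\ln d>\ln w$ for $d>1$, the first assertion follows.

For the second, use $d^\gamma-1\leq\gamma d^\gamma\ln d$ and treat the ranges $d\leq v$ and $d>v$ separately:
\[
\sum_d\frac{a(d)^2d^\gamma}{\varphi(d)}-S\leq\frac\gamma{\beta^2}\sum_{d>1}\frac{d^\gamma}{\varphi(d)\ln d}\leq\frac\gamma{\beta^2}(e\beta+\gamma U)\leq C\gamma.
\]
Since $S\geq1$, we have $S+C\gamma\leq Se^{C\gamma}$.
\end{proof}

For $\ell\mid P$ and $1\leq i\leq J$, let
\[
\psi_{i,\ell}(t)=\begin{cases}-1,&\ell\mid Qt+b_i,\\ 1/(\ell-1),&\ell\nmid Qt+b_i.\end{cases}
\]
Let $\mathcal D$ be the set of tuples $\mathbf d=(d_1,\ldots,d_J)$ of pairwise coprime divisors of $P$ whose product $|\mathbf d|=d_1\cdots d_J$ is at most $D$. For $\mathbf d\in\mathcal D$ put
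\[
\psi_{\mathbf d}(t)=\prod_{i\leq J}\prod_{\ell\mid d_i}\psi_{i,\ell}(t),\qquad a(\mathbf d)=a(d_1)\cdots a(d_J).
\]
The functions $\psi_{\mathbf d}$ are almost orthogonal on $[1,T]$.

\begin{lemma}\label{orth}
Uniformly for real coefficients with $|\lambda_{\mathbf d}|\leq1$, we have
\[
\frac1T\sum_{t=1}^T\Biggl(\sum_{\mathbf d\in\mathcal D}\lambda_{\mathbf d}\psi_{\mathbf d}(t)\Biggr)^2=\bigl(1+O(x^{-4})\bigr)\sum_{\mathbf d\in\mathcal D}\frac{\lambda_{\mathbf d}^2}{\varphi(|\mathbf d|)}+O(e^{-x/3}).
\]
\end{lemma}
\begin{proof}
The tuples with a given product $m\leq D$ correspond to the maps from the set of prime factors of $m$ to $\{1,\ldots,J\}$. These primes exceed $J$, so there are at most $m$ such tuples, and $|\mathcal D|\leq D^2$. Each function $\psi_{\mathbf d}\psi_{\mathbf d'}$ is bounded by $1$ in absolute value and has a period which divides $P$ and is at most $D^2$. We may therefore replace the average over $1\leq t\leq T$ by the average over $t$ modulo $P$, with a total error $O(D^6/T)=O(e^{-x/3})$.

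In the latter average, the residues of $t$ modulo different primes are independent. Let $\ell\mid P$. Since $\ell\nmid Q$ and $0<|b_i-b_j|<\ell$ for $i\neq j$, each form $Qt+b_i$ has exactly one root modulo $\ell$, and these $J$ roots are distinct. Consequently $\psi_{i,\ell}$ has mean $0$, the function $\psi_{i,\ell}^2$ has mean $1/(\ell-1)$, and for $i\neq j$ the function $\psi_{i,\ell}\psi_{j,\ell}$ has mean
\[
\frac1\ell\left(-\frac2{\ell-1}+\frac{\ell-2}{(\ell-1)^2}\right)=-\frac1{(\ell-1)^2}.
\]
It follows that $\psi_{\mathbf d}$ and $\psi_{\mathbf d'}$ are orthogonal unless $|\mathbf d|=|\mathbf d'|$. The Gram matrix of the functions with $|\mathbf d|=m$ is
\[
\frac1{\varphi(m)}\bigotimes_{\ell\mid m}G_\ell,
\]
where $G_\ell$ is the $J\times J$ matrix with $1$ on the diagonal and $-1/(\ell-1)$ elsewhere. The eigenvalues of $G_\ell$ are $1+O(x/w)$, and $m$ has at most $x$ prime factors. So all eigenvalues of the tensor product are $1+O(x^2/w)=1+O(x^{-4})$, as required.
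\end{proof}

\begin{proof}[Proof of Lemma \ref{translate}]
Take $\eta=1/(40C)$. Let $d_1,\ldots,d_J$ be independent random divisors of $P$, each equal to $d$ with probability $a(d)^2/(S\varphi(d))$. Markov's inequality and Lemma \ref{coeff} give
\begin{equation}\label{tail}
\mathbb P\bigl(d_1\cdots d_J>\sqrt D\bigr)\leq D^{-\gamma/2}e^{C\gamma J}\leq e^{-\sqrt x/40}.
\end{equation}
The same bound holds if one of the factors is omitted. By \eqref{U}, the probability that the $d_i$ are not pairwise coprime is at most
\[
J^2\sum_{\ell>w}\frac{x}{(\ell-1)^2}\ll\frac{x^3}{w}=o(1).
\]
Hence $(d_1,\ldots,d_J)\in\mathcal D$ with probability $1-o(1)$. For
\[
R(t)=\sum_{\mathbf d\in\mathcal D}a(\mathbf d)\psi_{\mathbf d}(t),
\]
Lemma \ref{orth} now yields
\begin{equation}\label{main}
\frac1T\sum_{t=1}^TR(t)^2=(1+o(1))S^J.
\end{equation}

Suppose that $(Qt+b_i,P)=1$ for some $i$. Then $\prod_{\ell\mid d_i}\psi_{i,\ell}(t)=1/\varphi(d_i)$. Summing over $d_i$ first, we get $R(t)=R_i(t)$, where for all integers $t$ we define
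\[
R_i(t)=\sum_{\substack{\mathbf d\in\mathcal D\\ d_i=1}}\sigma(|\mathbf d|)\,a(\mathbf d)\psi_{\mathbf d}(t),\qquad\sigma(m)=\sum_{\substack{d\leq D/m\\(d,m)=1}}\frac{a(d)}{\varphi(d)}.
\]
The term $d=1$ is always present in $\sigma(m)$. By \eqref{cancel}, the number $\sigma(m)$ is therefore the sum of $|a(d)|/\varphi(d)$ over the omitted divisors, and $0\leq\sigma(m)\leq1$. If $m\leq\sqrt D$, an omitted divisor either exceeds $\sqrt D$ or shares a prime factor with $m$. In this case \eqref{U} gives
\[
\sigma(m)\leq D^{-\gamma/2}U+\sum_{\ell\mid m}\frac{\sqrt x}{\ell-1}\ll x^{-4}.
\]
We apply Lemma \ref{orth} to $R_i$, using this bound for $|\mathbf d|\leq\sqrt D$ and \eqref{tail} for $|\mathbf d|>\sqrt D$. The result is
\[
\frac1T\sum_{t=1}^TR_i(t)^2\ll S^{J-1}\bigl(x^{-8}+e^{-\sqrt x/40}\bigr)+e^{-x/3}\ll S^Jx^{-8}.
\]
Summing over the $J\leq x$ values of $i$ and comparing with \eqref{main}, we find an integer $1\leq t\leq T$ with
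\[
R(t)^2>\sum_{i\leq J}R_i(t)^2.
\]
For this $t$ we have $R(t)\neq R_i(t)$ for every $i$. So each $Qt+b_i$ has a common factor with $P$, and the lemma is proved.
\end{proof}

\end{document}
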